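\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\bu{\bar u}

\begin{document}

\title[Convection-diffusion on metric graphs]{Convection-diffusion on a metric graph:\\ blow-up and large time behavior for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_tu+\partial_x(b|u|^{q-1}u)=\partial_{xx}u$, $q>1$, on a connected oriented metric graph with finitely many edges, at least one of them infinite; $b$ is a positive constant on each edge. We prove that blow-up is possible if and only if $q>2$ and the graph has a sink. We then find the first term in the asymptotic behavior of every global integrable solution, with no condition on its sign or on the graph. It is a Gaussian for $q>2$ and an explicit Burgers profile for $q=2$. For $1<q<2$ it is a stationary state if all the infinite edges are incoming. Otherwise it is a family of $N$-waves, whose masses are not determined by the total mass when two or more infinite edges are outgoing. This answers three questions left open by Cazacu, Ignat, Pazoto and Rossi, who treated star-shaped graphs with $q\ge2$ under sign restrictions.
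\end{abstract}

\maketitle

\section{Introduction}

On the real line, the large time behavior of the integrable solutions of the equation $\partial_tu+\partial_x(|u|^{q-1}u)=\partial_{xx}u$ is well understood. They approach a multiple of the heat kernel if $q>2$, a self-similar solution of Burgers' equation if $q=2$ \cite{EZ}, and an $N$-wave if $1<q<2$ \cite{EVZ,Ca,LP}. See \cite{Z} for a survey and \cite{DIQ} for recent work on non-integrable data.

On a network the flow can compress the solution at a junction, and even global existence becomes an issue. Cazacu, Ignat, Pazoto and Rossi \cite{CIPR} obtained the Gaussian and Burgers asymptotics on a star-shaped graph whose junction is not compressive. Here we treat all exponents $q>1$ on an arbitrary finite noncompact graph.

Let $\Gamma$ be a connected metric graph with finitely many edges; loops and multiple edges are allowed. We assume that $N\ge1$ of the edges, the \emph{rays} $R_1,\dots,R_N$, are half-lines. The vertices and the finite edges form the compact \emph{core} $K$. Each edge $e$ is oriented, is parametrized by the arc length $x$ in the direction of its orientation, and carries a constant $b_e>0$. With $f(s)=|s|^{q-1}s$, the system is
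\begin{equation}\label{main}
\left\{\begin{array}{ll}
\partial_tu_e+b_e\partial_xf(u_e)=\partial_{xx}u_e & \text{on each edge } e,\\[4pt]
u(t,\cdot)\text{ is continuous} & \text{at each vertex } v,\\[4pt]
\displaystyle\sum_{e\text{ ends at }v}\big(b_ef(u_e)-\partial_xu_e\big)=\sum_{e\text{ starts at }v}\big(b_ef(u_e)-\partial_xu_e\big) & \text{at each vertex } v,\\[4pt]
u(0,\cdot)=u_0.
\end{array}\right.
\end{equation}
The mass $M=\int_\Gamma u$ is conserved. A \emph{sink} is a vertex at which no edge starts.

A ray is \emph{outgoing} if it starts at its vertex, and \emph{incoming} otherwise. On $R_k$ we write $r\geq0$ for the distance to the vertex and $u_k(t,r)$ for the solution. Then
\[
\partial_tu_k+\beta_k\partial_rf(u_k)=\partial_{rr}u_k,
\]
where $\beta_k=b_{R_k}$ if $R_k$ is outgoing and $\beta_k=-b_{R_k}$ if it is incoming. We set $\cO=\{k:\beta_k>0\}$. The model of \cite{CIPR}, with flux $-a|s|^{q-1}s$, $a\ne0$, is the star with $\beta_k=a$ on $n$ rays and $\beta_k=-a$ on the other $m$ rays.

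\medskip
{\bf Functional framework.}
The space $H^1(\Gamma)$ consists of the continuous functions that are $H^1$ on every edge, and $H^{-1}(\Gamma)$ is its dual. We write $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\Gamma)$, and
\[
[g]=\sup_{x\neq y}\frac{|g(x)-g(y)|}{\dist(x,y)^{1/4}}.
\]
The function $b$ equals $b_e$ on $e$, and $B=\max b$. We fix $d\in(0,1]$ smaller than half the length of every edge. We also fix a smooth nondecreasing function $\xi$ with $\xi=0$ on $(-\infty,1]$ and $\xi=1$ on $[2,\infty)$. The number $\mu>0$ is an upper bound for $\|u_0\|_1$. Unless otherwise stated, constants depend only on $\Gamma$, $b$, $q$ and $\mu$.

\section{Main results}

Solutions are understood in the sense of Definition \ref{def}. Our first result characterizes global existence.

\begin{theorem}[Global well-posedness and blow-up]\label{thm.global}\

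i) Assume that $1<q\le2$, or that $q>2$ and $\Gamma$ has no sink. Then for every $u_0\in L^1(\Gamma)$ problem \eqref{main} has a unique global solution, and $\|u(t)\|_\infty\le C(1+t^{-1/(q-1)})$ for $t>0$.

ii) Assume that $q>2$ and $\Gamma$ has a sink. Then for every $M>0$ there is a bounded nonnegative datum of mass $M$ whose solution blows up in $L^\infty(\Gamma)$ in finite time.
\end{theorem}

The next two theorems apply to all global solutions, also in the presence of sinks.

\begin{theorem}[Decay]\label{thm.decay}
Let $u$ be a global solution of \eqref{main}.

i) If $q\ge2$, there are constants $C,T_0$ such that $\|u(t)\|_\infty\le Ct^{-1/2}$ for $t\ge T_0$.

ii) If $1<q<2$ and $\cO\ne\emptyset$, then $\|u(t)\|_\infty\le Ct^{-1/q}$ for $t\ge1$.
\end{theorem}

For $\beta>0$, the $N$-wave of mass $M$ is
\[
\cN^\beta_M(t,r)=\sgn(M)\Big(\frac r{q\beta t}\Big)^{\frac1{q-1}}\quad\text{for }\ 0<r<q\Big(\frac{|M|}{q-1}\Big)^{1-\frac1q}(\beta t)^{\frac1q},
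\]
and $\cN^\beta_M=0$ elsewhere.

\begin{theorem}[Asymptotic behavior for large times]\label{thm.main}
Let $u$ be a global solution of \eqref{main} with $u_0\in L^1(\Gamma)$ and $M=\int_\Gamma u_0$.

i) If $q\ge2$, then
\[
t^{\frac12(1-\frac1p)}\|u(t)-U_M(t)\|_p\to0\quad\text{as }t\to\infty,\qquad 1\le p\le\infty,
\]
where $U_M=\gamma t^{-1/2}$ on $K$ and $U_M=t^{-1/2}G_k(r/\sqrt t)$ on $R_k$. For $q>2$ we have $G_k(y)=\gamma e^{-y^2/4}$ and $\gamma=M/(N\sqrt\pi)$. For $q=2$,
\begin{equation}\label{profile}
G_k(y)=\frac{\gamma e^{-y^2/4}}{1-\beta_k|\gamma|\int_0^ye^{-s^2/4}ds},\qquad
-\sum_{k=1}^N\frac1{\beta_k}\log\big(1-\beta_k|\gamma|\sqrt\pi\big)=|M|,
\end{equation}
where $\gamma$ is the unique solution of the second equation that has the sign of $M$.

ii) If $1<q<2$ and $\cO=\emptyset$, there is a unique stationary solution $\Phi_M$ of mass $M$, and $\|u(t)-\Phi_M\|_p\to0$ for $1\le p\le\infty$.

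iii) If $1<q<2$ and $\cO\neq\emptyset$, the limits $M_k=\lim_{t\to\infty}\int_{R_k}u(t)$, $k\in\cO$, exist and add up to $M$. Let $\cN=\cN^{\beta_k}_{M_k}$ on $R_k$ for $k\in\cO$, and $\cN=0$ on the rest of $\Gamma$. Then
\[
t^{\frac1q(1-\frac1p)}\|u(t)-\cN(t)\|_p\to0\quad\text{as }t\to\infty,\qquad1\le p<\infty.
\]
Moreover, every vector of $\rr^{\cO}$ equals $(M_k)_{k\in\cO}$ for some bounded, compactly supported datum.
\end{theorem}

In iii) the value $p=\infty$ has to be excluded, because a nontrivial $N$-wave has a jump. The last assertion shows that, when two or more rays are outgoing, the total mass does not determine the asymptotic profile.

The closest earlier result is \cite[Theorem 2.5]{CIPR}. It gives i) for $p<\infty$ on the star, assuming that $(n-m)a\ge0$ and, if $q=2$, that $u_0$ does not change sign. For $M>0$ formula \eqref{profile} is the profile found there, written in terms of its value at the junction. For $M<0$ it is $-U_{|M|}$, as the oddness of $f$ requires. That paper leaves three questions open.
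\begin{enumerate}
\item \emph{Can solutions blow up when $(n-m)a<0$?} By Theorem \ref{thm.global} they cannot if $n,m\ge1$. Blow-up occurs exactly when, in addition, $nm=0$ and $q>2$.
\item \emph{What happens to sign-changing solutions when $q=2$?} They obey the same asymptotics. The underlying uniqueness result is Proposition \ref{prop.unique}.
\item \emph{Do the results extend to general graphs?} The authors expected that conditions on the numbers of incoming and outgoing edges would be needed. The only obstruction turns out to be a sink when $q>2$, and it affects only global existence.
\end{enumerate}
The range $1<q<2$ is not considered in the asymptotic results of \cite{CIPR}.

For the heat equation on a general graph, the reduction of the core to a point is due to Ignat, Rossi and San Antol\'in \cite{IRS}. For nonnegative solutions on the line with a bounded variable coefficient $b$, Bianchini and Leccese \cite{BL} proved global existence for $q\le2$, blow-up for suitable $b$ when $q>2$, and the decay $t^{-1/2}$ of bounded solutions for $q\ge2$. Blow-up at a no-flux boundary goes back to Alikakos, Bates and Grant \cite{ABG}. A Burgers equation with discontinuous flux and different end states is studied in \cite{PS}.

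Let us describe the proofs. At a compressive vertex the $L^p$ norms, $p>1$, need not decrease, so the energy method of \cite{CIPR} is not available. For $q=2$ we add the mass in small portions, each of which is controlled by Duhamel's formula. For $q>2$ we use a truncated entropy and, for blow-up, a moment argument; related devices appear in \cite{BL}. The hyperbolic bounds on the edges come from Bernstein's method for the primitive of $u$, as in the theory of viscous Hamilton--Jacobi equations \cite{BeL}. We carry them across the vertices with a supersolution when $q>2$, and with a weight that measures the escape of mass from the core when $q<2$. The profiles for $q\ge2$ are obtained by the scaling method of \cite{CIPR,IRS}. They are identified through the strict $L^1$ contraction, an idea going back to Osher and Ralston \cite{OR}. The $N$-waves are obtained by comparison with the known result on the line.

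Section \ref{sec.wp} contains the proofs of Theorems \ref{thm.global} and \ref{thm.decay}. Section \ref{sec.ss} deals with the self-similar profiles, and Theorem \ref{thm.main} is proved in Section \ref{sec.asy}. The semigroup estimates are proved in the Appendix.

\section{Well-posedness}\label{sec.wp}

\subsection{Weak solutions}
Given $F,G\in L^\infty(J;L^2(\Gamma))$ on a compact time interval $J$, we say that $z_t+F_x=z_{xx}+G$ on $J$ if $z\in L^2(J;H^1(\Gamma))$, $z_t\in L^2(J;H^{-1}(\Gamma))$ and, for a.e. $t$,
\[
\langle z_t,\psi\rangle+(z_x,\psi_x)=(F,\psi_x)+(G,\psi)\qquad\text{for all }\psi\in H^1(\Gamma).
\]
This formulation contains the vertex conditions.

\begin{definition}\label{def}
A solution of \eqref{main} on $[0,T)$ is a function $u\in C([0,T);L^1(\Gamma))$ with $u(0)=u_0$ which, on every compact interval $J\subset(0,T)$, is bounded and satisfies $u_t+(bf(u))_x=u_{xx}$. It is global if $T=\infty$.
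\end{definition}

The following lemma is proved in the Appendix.

\begin{lemma}\label{lem.duh}
There is an absolute constant $C_0$ with the following property. Let $z_t+F_x=z_{xx}+G$ on $[t-s,t]$, and let $F^*,G^*$ be the suprema of $\|F\|_2,\|G\|_2$ on this interval. Then
\begin{equation}\label{duh}
\|z(t)\|_\infty\le\min\big\{\|z(t-s)\|_\infty,\;C_0s^{-1/2}\|z(t-s)\|_1\big\}+C_0s^{1/4}F^*+C_0s^{3/4}G^*.
\end{equation}
If $G=0$, then also
\begin{equation}\label{hol}
[z(t)]\le C_0s^{-5/8}\|z(t-s)\|_1+C_0s^{1/8}F^*.
\end{equation}
\end{lemma}

For a bounded drift $c(t,x)$, Lions' theorem gives a unique solution of $z_t+(cz)_x=z_{xx}$ for each datum in $L^2(\Gamma)$.

\begin{lemma}\label{lem.lin}
Let $c$ be bounded, and let $z_t+(cz)_x=z_{xx}$ on $[t_0,t_1]$ with $z(t_0)\in L^1\cap L^\infty$.

i) We have $z\in C([t_0,t_1];L^1)$, the integral $\int z$ is constant, and $\|z_\pm\|_1$ are nonincreasing.

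ii) Let $\psi(t,r)\ge0$ be smooth and supported in an open ray, with $\psi_t$ and $\psi_r$ vanishing for large $r$. Then
\begin{equation}\label{kato}
\frac d{dt}\int|z|\psi\le\int|z|\big(\psi_t+\psi_{rr}\big)+\int|cz||\psi_r|.
\end{equation}

iii) If $\int z=0$ and $\|z(t_1)\|_1=\|z(t_0)\|_1$, then $z\equiv0$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be Lipschitz with bounded support, and test the equation with $\psi\min(z_+/\eps,1)$. When the derivative falls on the second factor, diffusion gives a term of good sign. Convection gives at most $C\iint_{\{0<z<\eps\}}|z_x|\psi$, which tends to zero with $\eps$. Hence
\[
\frac d{dt}\int z_+\psi\le\int\big(z_+\psi_t-(z_+)_x\psi_x+cz_+\psi_x\big),
\]
and likewise for $z_-$. The cutoffs equal to $1$ on $K$ and to $1-\xi(r/R)$ on the rays have derivatives of size $O(R^{-1/2})$ in $L^2$. Letting $R\to\infty$ we obtain the monotonicity of $\|z_\pm\|_1$, the conservation of mass and \eqref{kato}. By \eqref{kato} with $\psi=\xi(r/R)$ the tails of $z$ are uniformly small. Since $z$ is continuous in $L^2$, it is continuous in $L^1$.

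For iii) we first show that a nontrivial solution $z\ge0$ is positive on $(t_0,t_1)\times\Gamma$. It is continuous for $t>t_0$ by \eqref{hol} and i). We use the strong maximum principle of Aronson and Serrin \cite{AS}: a nonnegative weak solution of $Z_t+(cZ)_y=Z_{yy}$ on an open interval, with bounded $c$, that is positive at one point is positive on the whole interval at all later times. This applies inside each edge. Near a vertex $v$, let $Z(t,y)$, $|y|<d$, be the sum of the values of $z(t)$ at distance $|y|$ from $v$ along all the edge ends at $v$. Test functions depending only on $\dist(\cdot,v)$ show that $Z$ solves an equation of the same type on $(-d,d)$. Since $Z(t,0)=\deg(v)z(t,v)$, positivity passes from an edge to its vertices, and then by continuity to the adjacent edges. As $\Gamma$ is connected and the mass is positive, the claim follows.

Now let $\int z=0$ and $z(t_0)\ne0$. The solutions $z^\pm$ with data $z(t_0)_\pm$ are both positive. Therefore $\|z(t)\|_1=\|z(t_0)\|_1-2\int\min(z^+,z^-)(t)<\|z(t_0)\|_1$ for $t_0<t<t_1$.
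\end{proof}

We record some consequences for \eqref{main}.

\emph{Contraction and comparison.} For positive times the difference of two solutions solves a linear equation with bounded drift. This gives uniqueness, conservation of mass, the $L^1$ contraction and the comparison principle. Since $f$ is odd, $|u|\le\bu$ as long as both exist, where $\bu$ always denotes the solution with datum $|u_0|$. By \eqref{kato}, for $s<t$,
\begin{equation}\label{tail}
\int_{2R}^\infty|u_k(t)|\le\int_R^\infty|u_k(s)|+C\Big(\frac{t-s}{R^2}+\frac1R\int_s^t\|u\|_\infty^{q-1}\Big).
\end{equation}

\emph{Local comparison.} Let $D$ be a ball around a vertex or an unbounded part of a ray. Let $\phi(t)\in H^1(D)$ be smooth on the edges, with flux $\mathcal J=bf(\phi)-\phi_x$. We call $\phi$ a supersolution if $\phi_t+\mathcal J_x\ge0$ on the edges and, at the vertex, the total flux leaving is at least the total flux entering. If moreover $u\le\phi$ on $\partial D$, then $\int_D(u-\phi)_+$ is nonincreasing. The proof is that of Lemma \ref{lem.lin} i), since $(u-\phi)_+$ vanishes on $\partial D$.

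\emph{Regularity.} By \eqref{hol} and the continuity in $L^1$, the map $t\mapsto u(t)$ is continuous for $t>0$ with values in the continuous functions vanishing at infinity. By interior parabolic regularity, $u$ is a classical solution inside the edges.

\emph{Local existence.} Let $u_0\in L^1\cap L^\infty$ and truncate $f$ at the level $\|u_0\|_\infty+1$. For a Lipschitz flux, the Picard iteration of \cite[Section 3.3, Step I]{CIPR} applies on any graph. By \eqref{duh} the truncation is inactive during a time that depends only on $\|u_0\|_\infty$ and $\mu$. Thus there is a maximal solution on some interval $[0,T^*)$, and $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$.

\subsection{A priori estimates}
The first estimate is parabolic. What matters is that $\delta_0$ does not depend on $\Lambda_1$.

\begin{lemma}\label{lem.small}
There are absolute constants $\delta_0,C_1>0$ with the following property. Let $z$ be bounded and $z_t+F_x=z_{xx}$ on $[t_0,t_1]$, with
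\[
\|z(t)\|_1\le\mu,\qquad|F|\le(\Lambda_1+\Lambda_2|z|)|z|,\qquad\Lambda_2\mu\le\delta_0.
\]
Then $\|z(t)\|_\infty\le C_1\mu\big(\Lambda_1+(t-t_0)^{-1/2}\big)$ for $t_0<t\le t_1$.
\end{lemma}

\begin{proof}
Set $g(t)=\Lambda_1+(t-t_0)^{-1/2}$ and $A=\sup_t\|z(t)\|_\infty/(\mu g(t))<\infty$. We may assume that $A\ge4C_0$. Fix $t$, write $g=g(t)$, and let $s=(2C_0/(Ag))^2\le(t-t_0)/4$. On $[t-s,t]$ we have $\|z\|_\infty\le2A\mu g$, so that
\[
F^*\le g\,(1+2\Lambda_2\mu A)\,(2Ag)^{1/2}\mu.
\]
Inserting this in \eqref{duh}, dividing by $\mu g$ and taking the supremum in $t$, we get
\[
A\le\tfrac12A+2C_0^{3/2}(1+2\Lambda_2\mu A).
\]
With $\delta_0=1/(16C_0^{3/2})$ this gives $A\le8C_0^{3/2}$.
\end{proof}

The second estimate is hyperbolic and concerns a single edge. A \emph{potential} of a solution $u\ge0$ is a function $V$ with $V_x=u$ and $V_t=u_x-bu^q$.

\begin{lemma}\label{lem.bern}
Let $u\ge0$ be a solution, $I$ an open interval in an edge, and $Q=(t_0,t_1]\times I$ with $t_0>0$. Let $V$ be a potential with $0<\mu_1\le V\le2\mu_1$ in $Q$, and put
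\[
\rho=u/V,\qquad c=qbu^{q-1}-2\rho.
\]
Let $g\ge0$ be smooth in $Q$. Assume that $\limsup(\rho-g)\le0$ at the ends of $I$, uniformly in time, and that $g_t+cg_x-g_{xx}\ge0$ wherever $\rho>g$. Then
\[
u\le2\mu_1g+C\Big(\frac{\mu_1}{t-t_0}\Big)^{1/q}\quad\text{in }Q,\qquad C=C(q,b).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t+qbu^{q-1}\partial_x-\partial_{xx}$. Then $\mathcal Lu=0$ and $\mathcal LV=(q-1)bu^q$. Expanding $\mathcal L(\rho V)=0$ gives
\[
\rho_t+c\rho_x-\rho_{xx}=-(q-1)bV^{q-1}\rho^{q+1}\le-\kappa\rho^{q+1},\qquad\kappa=(q-1)b\mu_1^{q-1}.
\]
The function $h(t)=(q\kappa(t-t_0))^{-1/q}$ solves $h'=-\kappa h^{q+1}$ and tends to infinity at $t_0$. If $\rho-h-g$ were positive somewhere, it would have a positive maximum in $Q$. At that point $0\ge h'+\kappa\rho^{q+1}>0$, which is absurd. Hence $u\le2\mu_1(g+h)$.
\end{proof}

\subsection{Global existence and blow-up}

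\begin{proof}[Proof of Theorem \ref{thm.global}]
In Steps I--III we take $u_0\in L^1\cap L^\infty$. By comparison we may assume that $u_0\ge0$. The a priori bounds obtained there imply $T^*=\infty$.

\textbf{Step I. The case $1<q<2$.} There is a constant $\Lambda_1$ such that $Bs^{q-1}\le\Lambda_1+(\delta_0/\mu)s$ for $s\ge0$. Lemma \ref{lem.small} gives
\begin{equation}\label{bd.sub}
\|u(t)\|_\infty\le C(1+t^{-1/2}),\qquad t>0.
\end{equation}

\textbf{Step II. The case $q=2$.} Choose an integer $j_0\ge B\mu/\delta_0$, and let $u^j$ be the solution with datum $(j/j_0)u_0$, so that $u^0=0$. Suppose that $u^j$ is global and $\|u^j(t)\|_\infty\le K_jt^{-1/2}$. The function $z=u^{j+1}-u^j\ge0$ has mass at most $\mu/j_0$ and flux $F=b(2u^j+z)z$. Apply Lemma \ref{lem.small} on $[t/2,t]$ with $\Lambda_1=2BK_j(t/2)^{-1/2}$ and $\Lambda_2=B$. It follows that $u^{j+1}$ is global and satisfies the same bound with a constant $K_{j+1}$. After $j_0$ steps,
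\begin{equation}\label{bd.crit}
\|u(t)\|_\infty\le Ct^{-1/2},\qquad t>0.
\end{equation}

\textbf{Step III. The case $q>2$ without sinks.} Let $\alpha=1/(q-1)$, take $T\le1$ with $T<T^*$, and put
\[
A=\max\Big\{1,\sup_{0<t\le T}t^\alpha\|u(t)\|_\infty\Big\}.
\]
It suffices to prove that $A\le C$ independently of $T$. The bound for later times then follows by restarting the equation.

\emph{a) Away from the vertices.} Let $\eps\in(0,\frac12]$ and $t\le T$, and let $x_0$ be at distance at least $d$ from all vertices. Put $H=At^{-\alpha}\ge1$ and $s=\eps H^{1-q}\le t/2$. On $Q=(t-s,t]\times(x_0-d,x_0+d)$ we have $u\le2H$. Let $V$ be a potential on $Q$. Its oscillation in $x$ is at most $\mu$. If $\chi\ge0$ is a fixed bump function of integral one supported in $(x_0-d,x_0+d)$, then
\[
\Big|\frac d{d\tau}\int V(\tau)\chi\Big|=\Big|\int u\chi'+b\int u^q\chi\Big|\le CH^{q-1}.
\]
So the oscillation of $V$ on $Q$ is at most a constant $\mu_1\ge1$, and we may normalize $V$ so that $\mu_1\le V\le2\mu_1$. In Lemma \ref{lem.bern} we have $|c|\le CH^{q-1}$, because $q>2$. Hence
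\[
g(\tau,x)=\frac{2H}{\mu_1}\Big(\frac{(x-x_0)^2}{d^2}+C_2H^{q-1}(\tau-t+s)\Big)
\]
is admissible for a large constant $C_2$. We obtain $u(t,x_0)\le4C_2\eps H+C\eps^{-1/q}H^{1-1/q}$. Since $t\le1$,
\begin{equation}\label{away}
u(t,x_0)\le A't^{-\alpha},\qquad A'=C\eps A+C\eps^{-1/q}A^{1-1/q},
\end{equation}
with $C$ independent of $\eps$.

\emph{b) Near a vertex $v$.} Let $y=\dist(\cdot,v)\le d$. Since $v$ is not a sink, there is $\theta\in(0,1]$ such that
\[
\theta\sum_{e\text{ ends at }v}b_e\le\frac12\sum_{e\text{ starts at }v}b_e.
\]
For large $\lambda$ define $\phi_\lambda=\lambda(1+y)$ on the edges leaving $v$. On the edges arriving at $v$ define it by
\[
\partial_y\phi_\lambda=b\Big(\theta\lambda^q\big(1-\tfrac y{2d}\big)-\phi_\lambda^q\Big),\qquad\phi_\lambda|_{y=0}=\lambda.
\]
With $\theta_1=(\theta/2)^{1/q}$, comparison for this ODE gives $\theta_1\lambda\le\phi_\lambda\le\lambda$. Comparison for its derivative with respect to $\lambda$ then gives $0\le\partial_\lambda\phi_\lambda\le\theta_1^{1-q}$. Thus, on the whole ball, $\theta_1\lambda\le\phi_\lambda\le2\lambda$ and $0\le\partial_\lambda\phi_\lambda\le C$.

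The flux of $\phi_\lambda$ is $\mathcal J=b\lambda^q(1+y)^q-\lambda$ on the leaving edges and $\mathcal J=b\theta\lambda^q(1-\frac y{2d})$ on the arriving ones. So $\mathcal J_x\ge\lambda^q/C$ on every edge. For large $\lambda$ the flux leaving $v$ is at least the flux entering it. Take $\lambda(t)=Lt^{-\alpha}$, so that $\lambda'=-\alpha L^{1-q}\lambda^q$. Then $\phi_{\lambda(t)}$ is a supersolution for $0<t\le1$ as soon as $L\ge L_0$, where $L_0$ is a constant.

Choose $L=\max\{L_0,A'/\theta_1\}$. Then $u\le\phi_{\lambda(t)}$ at $y=d$ by \eqref{away}. The same holds in the whole ball for small $t$, since $u$ is bounded. Local comparison gives $u\le2Lt^{-\alpha}$ in the ball for $t\le T$.

Together, a) and b) give $A\le C+C\eps A+C\eps^{-1/q}A^{1-1/q}$. Fixing $\eps$ small, we conclude that $A\le C$.

\textbf{Step IV. Integrable data.} Approximate $u_0$ in $L^1$ by bounded data. The solutions converge in $C([0,\infty);L^1)$ to a function $u$ that satisfies the same bounds. By the $L^1$ contraction, for each $\tau>0$ the function $u(\tau+\cdot)$ is the solution with the bounded datum $u(\tau)$. This proves i).

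\textbf{Step V. Blow-up.} Let $q>2$, let $v$ be a sink and $y=\dist(\cdot,v)$. For $0<\delta\le d$ put $\psi=(1-y^2/\delta^2)_+^3$. For a solution $u\ge0$ of mass $M$ set
\[
I=\int u\psi,\qquad X=\int u^q|\psi_y|.
\]
All edges point towards $v$, and $\psi_y=0$ at $v$. Hence $I'\ge(\min b)X-\int u|\psi_{yy}|$. Since $q>2$, the functions $\psi^{\frac q{q-1}}|\psi_y|^{-\frac1{q-1}}$ and $|\psi_{yy}|^{\frac q{q-1}}|\psi_y|^{-\frac1{q-1}}$ are integrable on $(0,\delta)$. H\"older's inequality and scaling give
\[
I\le C\delta X^{1/q},\qquad\int u|\psi_{yy}|\le C\delta^{-1}X^{1/q},
\]
with $C$ independent of $\delta$. By Young's inequality,
\[
I'\ge\delta^{-q}\Big(C^{-1}I^q-C\delta^{\frac{q(q-2)}{q-1}}\Big).
\]
Take a bounded $u_0\ge0$ of mass $M$ supported in $\{y\le\delta/2\}$, so that $I(0)\ge(3/4)^3M$. For small $\delta$ the right-hand side is positive at $t=0$, and therefore $I$ grows at least linearly. Since $I\le M$, we must have $T^*<\infty$.
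\end{proof}

\subsection{Decay estimates}

\begin{proof}[Proof of Theorem \ref{thm.decay} i)]
For $q=2$ this is \eqref{bd.crit}. Let $q>2$ and let $\eps>0$ be a small constant.

\textbf{Step I. The solution becomes small.} Define $\eta$ by $\eta(0)=\eta'(0)=0$ and $\eta''(s)={\bf 1}_{\{\eps<|s|<2\eps\}}$, so that $0\le\eta(s)\le\eps|s|$. The set $\{|u(t)|>\eps\}$ has measure at most $\mu/\eps$. Testing with $\eta'(u)$ and using Young's inequality,
\[
\frac d{dt}\int\eta(u)\le-\frac12\int\eta''(u)u_x^2+\frac12B^2(2\eps)^{2q}\frac\mu\eps.
\]
If $\|u(t)\|_\infty>2\eps$, then $|u(t)|$ takes all values in $(\eps,2\eps)$ along a simple path going to infinity. Hence
\[
\eps\le\int\eta''(u)|u_x|\le\Big(\frac\mu\eps\int\eta''(u)u_x^2\Big)^{1/2}.
\]
Since $2q-1>3$, for small $\eps$ we get $\frac d{dt}\int\eta(u)\le-\eps^3/(4\mu)$ at almost all such times. As $0\le\int\eta(u)\le\eps\mu$, there is $t_0\in[1,1+5\mu^2/\eps^2]$ with $\|u(t_0)\|_\infty\le2\eps$.

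\textbf{Step II. It stays small.} Suppose that there is a first time $t_1>t_0$ with $\|u(t_1)\|_\infty=4\eps$. For small $\eps$, Lemma \ref{lem.small} applies on $[t_0,t_1]$ with $\Lambda_1=0$ and $\Lambda_2=B(4\eps)^{q-2}$. It gives $t_1-t_0\le(C_1\mu/4\eps)^2$. Then \eqref{duh} yields
\[
4\eps\le2\eps+C_0(t_1-t_0)^{1/4}B(4\eps)^{q-\frac12}\mu^{\frac12}\le2\eps+C\eps^{q-1},
\]
which is false for small $\eps$. So $|u|<4\eps$ for all $t\ge t_0$, and Lemma \ref{lem.small} gives $\|u(t)\|_\infty\le C_1\mu(t-t_0)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.decay} ii)]
We may assume that $u\ge0$. By \eqref{bd.sub} there is a constant $\Lambda$ with $bu^{q-1}\le\Lambda$ for $t\ge1$. For $T\ge2$ we set
\[
\sigma=T^{-1/q},\qquad\ell=\sigma^{1-q},\qquad\text{so that}\quad\ell\ge1,\quad\sigma^q\ell=\sigma,\quad\sigma\ell=\ell^2/T\le1.
\]
The constants below do not depend on $T$.

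\textbf{Step I. Bounds on the rays.} Since $q<2$ and $u$ is bounded for $t\geq1$, we can choose $\mu_1\ge\mu$ so large that $2u/\mu_1\le bu^{q-1}$ for $t\ge1$. We use the potential $V=\mu_1+\int_{-\infty}^xu$ on incoming rays and $V=2\mu_1-\int_x^\infty u$ on outgoing ones. Lemma \ref{lem.bern} with constant $g$ gives, on every ray,
\begin{equation}\label{ray1}
\sup_{R_k}u(t)\le2\sup_{t_0\le\tau\le t}u_k(\tau,0)+C(t-t_0)^{-1/q},\qquad1\le t_0<t.
\end{equation}
By the choice of $\mu_1$ we have $c\ge(q-1)b(\mu_1\rho)^{q-1}$ in that lemma. On an incoming ray, parametrized by $x<0$, the function $g=C_3|x|^{-1/(q-1)}$ is increasing. If $C_3$ is large, it satisfies $cg_x\ge g_{xx}$ wherever $\rho>g$. Hence $u\le C\big((t-1)^{-1/q}+r^{-1/(q-1)}\big)$ there. In particular,
\begin{equation}\label{ray2}
u\le C\sigma\quad\text{on the incoming rays, for }t\ge T\text{ and }r\ge\ell.
\end{equation}

\textbf{Step II. A weight.} Let $v_1$ be the vertex of an outgoing ray and $D$ the largest degree of a vertex. Let $\nu(s)$ be the number of vertices $v$ with $0<\dist(v,v_1)<s$. Define
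\[
\varphi(s)=\int_0^se^{-(\Lambda+1)\tau}(D+1)^{-\nu(\tau)}d\tau,\qquad\Theta=\varphi(\dist(\cdot,v_1))\ \text{ on }K.
\]
Then $0\le\Theta\le1$, and $\Theta$ is concave on each edge of $K$. There is $\kappa_0\in(0,1]$ such that:
\begin{itemize}
\item $\Theta_{xx}+\Lambda|\Theta_x|\le-\kappa_0$ on the edges of $K$, except at finitely many points;
\item the sum of the outward derivatives of $\Theta$ along the edges of $K$ is at most $D$ at $v_1$, and at most $-\kappa_0$ at any other vertex.
\end{itemize}
The first property follows from $\varphi''=-(\Lambda+1)\varphi'$. For the second, consider a vertex at distance $s>0$ from $v_1$. One edge leads towards $v_1$ and contributes $-\varphi'(s-)$. Each of the others contributes at most $\varphi'(s+)\le\varphi'(s-)/(D+1)$.

Put $\delta=\kappa_0/(8D^2)$. Fix $\zeta\in C^2([0,\infty))$ with $0\le\zeta\le2$, $\zeta(y)=1+\delta y(2-y)$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Define $\omega\in H^1(\Gamma)$ by
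\[
\omega=\begin{cases}
1+\Theta/(2D\ell)&\text{on }K,\\
\omega(v)e^{-r/\ell}&\text{on an outgoing ray with vertex }v,\\
\omega(v)\zeta(r/\ell)&\text{on an incoming ray with vertex }v.
\end{cases}
\]
At any vertex, the incoming rays contribute at most $4D\delta/\ell=\kappa_0/(2D\ell)$ to the sum of the outward derivatives of $\omega$. At $v_1$ an outgoing ray contributes $-1/\ell$. So this sum is nonpositive at every vertex. The kinks of $\omega$ inside the edges are concave. Therefore $Y(t)=\int u\omega$ satisfies
\[
Y'\le\int\big(u\,\omega_{xx}+bu^q\omega_x\big),
\]
where $\omega_{xx}$ is the pointwise derivative. For $t\ge T$ we bound the integrand as follows.
\begin{itemize}
\item On $K$ it is at most $-\kappa_0u/(2D\ell)$.
\item On an incoming ray, for $r\le\ell$, we have $\omega_x\le0$, so it is at most $-2\delta\ell^{-2}u$.
\item On an incoming ray, for $\ell\le r\le2\ell$, both the integrand and $\ell^{-2}u\omega$ are at most $C\sigma^q/\ell$, by \eqref{ray2}.
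\item On an outgoing ray it equals $\ell^{-1}\omega(\sigma^{q-1}u-bu^q)$. By Young's inequality this is at most $-\ell^{-2}u\omega+C\ell^{-1}\sigma^q\omega$.
\end{itemize}
Thus $Y'\le-\kappa_1\ell^{-2}Y+C\sigma^q$ for $t\ge T$, with a constant $\kappa_1>0$. For $t\ge2T$ it follows that $Y(t)\le Ce^{-\kappa_1/(\sigma\ell)}+C\sigma^q\ell^2\le C\sigma\ell$. In particular,
\begin{equation}\label{local}
\int_{\{\dist(\cdot,K)\le\ell\}}u(t)\le C\sigma\ell,\qquad t\ge2T.
\end{equation}

\textbf{Step III. Conclusion.} For $T_1\ge8$ let $A=\max\{1,\sup_{1\le t\le T_1}t^{1/q}\|u(t)\|_\infty\}$. Take $2\le T\le T_1/4$, and put $H=A\sigma$ and $s=H^{-2(q-1)}\le\ell^2\le T$. Let $\chi=1$ on $K$ and $\chi=1-\xi(2r/\ell)$ on the rays. Then $z=\chi u$ solves $z_t+F_x=z_{xx}+G$ with
\[
F=bu^q\chi+2u\chi_x,\qquad G=bu^q\chi_x+u\chi_{xx}.
\]
On $[2T,4T]$ we have $u\le H$. By \eqref{local}, on this time interval
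\[
\|F\|_2\le Cs^{-1/2}(H\sigma\ell)^{1/2},\qquad\|G\|_2\le Cs^{-1}(H\sigma\ell)^{1/2}.
\]
For $t\in[3T,4T]$, estimate \eqref{duh} gives
\[
\sup_Ku(t)\le Cs^{-1/2}\sigma\ell+Cs^{-1/4}(H\sigma\ell)^{1/2}=C\sigma\big(A^{q-1}+A^{q/2}\big)\le C\sigma A^{q/2}.
\]
By \eqref{ray1} with $t_0=3T$ we get $\|u(4T)\|_\infty\le C\sigma A^{q/2}$. Together with \eqref{bd.sub} for $1\le t\le8$, this shows that $A\le CA^{q/2}$. Since $q<2$, $A$ is bounded independently of $T_1$.
\end{proof}

\section{Self-similar profiles}\label{sec.ss}

Let $\Gamma_*$ be the star obtained from $\Gamma$ by collapsing $K$ to a point. By the \emph{limit equation} we mean \eqref{main} on $\Gamma_*$ if $q=2$, and the heat equation on $\Gamma_*$, that is, the case $b=0$, if $q>2$. It is invariant under the scaling
\begin{equation}\label{scaling}
w_k^\lambda(t,r)=\lambda w_k(\lambda^2t,\lambda r).
\end{equation}

Let $q=2$. The sum in \eqref{profile}, with its minus sign, is a continuous and strictly increasing function of $|\gamma|$. It goes from $0$ to $\infty$ on the interval where all the logarithms are defined. Hence $\gamma$ is uniquely determined. The functions $G_k$ satisfy
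\[
G_k'=-\tfrac y2G_k+\beta_k|G_k|G_k,\qquad G_k(0)=\gamma,\qquad\sum_k\int_0^\infty G_k=M.
\]
So $U_M$ solves the equation on every ray and is continuous at the vertex. Its flux at the vertex vanishes on each ray separately. It is therefore a solution of the limit equation for $t>0$, of mass $M$ and invariant under \eqref{scaling}. The same holds for $q>2$, with $\beta_k$ replaced by $0$.

We now prove uniqueness without a sign condition. The tail hypothesis below is the one used on the line in \cite{Ca}.

\begin{proposition}\label{prop.unique}
Let $w$ be such that $w(\tau+\cdot)$ is a global solution of the limit equation for every $\tau>0$. Assume that $w$ has mass $M$, that $\sup_t\|w(t)\|_1<\infty$, and that $\int_R^\infty|w_k(t)|\to0$ as $t\downarrow0$, for all $k$ and all $R>0$. Then $w=U_M$.
\end{proposition}

\begin{proof}
By \eqref{bd.crit}, or by \eqref{duh} when $b=0$, we have $\|w(t)\|_\infty\le Ct^{-1/2}$. Then \eqref{hol} gives $[w(t)]\le Ct^{-5/8}$. Letting $s\downarrow0$ in \eqref{tail}, whose last term is absent when $b=0$, we get
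\[
\int_{2R}^\infty|w_k(t)|\le C\big(tR^{-2}+t^{1/2}R^{-1}\big).
\]
These bounds are scale invariant, so the family $\{w^\lambda(1)\}_{\lambda>0}$ is bounded in $L^\infty$ and precompact in $L^1$. Choose $\lambda_j\downarrow0$ such that $w^{\lambda_j}(1)$ converges in $L^1$. Let $\tilde w$ be the solution for $t\ge1$ starting from the limit. By the $L^1$ contraction, $w^{\lambda_j}(t)\to\tilde w(t)$ for all $t\ge1$.

The function $E(t)=\|w(t)-U_M(t)\|_1$ is bounded and nonincreasing. Hence
\[
\|\tilde w(t)-U_M(t)\|_1=\lim_jE(\lambda_j^2t)=E(0+)\qquad\text{for all }t\ge1.
\]
The difference $\tilde w-U_M$ has zero mass and solves a linear equation with bounded drift. Lemma \ref{lem.lin} iii) gives $E(0+)=0$, and so $E\equiv0$.
\end{proof}

\section{The first term in the asymptotic behavior}\label{sec.asy}

In this section we prove Theorem \ref{thm.main}.

\subsection{The case $q\ge2$}
Here constants may depend on $u$.

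\textit{Step I. Estimates.} By Theorem \ref{thm.decay}, for $t\ge1$ we have $\|u(t)\|_\infty\le Ct^{-1/2}$, and hence $\|f(u(t))\|_2\le Ct^{-3/4}$. We use \eqref{hol} with $s=t/2$, and we integrate the inequality $\frac d{dt}\|u\|_2^2+\|u_x\|_2^2\le\|bf(u)\|_2^2$. This gives, for $t\ge2$,
\begin{equation}\label{est}
\|u(t)\|_\infty\le Ct^{-1/2},\qquad[u(t)]\le Ct^{-5/8},\qquad\int_t^\infty\|u_x\|_2^2\le Ct^{-1/2}.
\end{equation}
Let $u_k^\lambda(t,r)=\lambda u_k(\lambda^2t,\lambda r)$. These functions satisfy \eqref{est} on the rays for $t\ge2\lambda^{-2}$. Moreover,
\begin{equation}\label{glue}
|u^\lambda_k(t,0)-\lambda u(\lambda^2t,x)|\le C\lambda^{-1/4}t^{-5/8}\qquad\text{for all }x\in K.
\end{equation}
By \eqref{tail} with $s=1$,
\begin{equation}\label{tail2}
\int_{2R}^\infty|u^\lambda_k(t)|\le\int_{\lambda R}^\infty|u_k(1)|+C\big(tR^{-2}+t^{1/2}R^{-1}\big).
\end{equation}

\textit{Step II. Compactness.} The equation bounds $\partial_tu_k^\lambda$ in $W^{-2,\infty}(0,\infty)$, locally uniformly in $t>0$. With the H\"older bound in space, this makes the family equicontinuous. By the Arzel\`a--Ascoli theorem and \eqref{tail2}, every sequence $\lambda\to\infty$ has a subsequence along which $u_k^\lambda\to w_k$ in $L^1\cap L^\infty(0,\infty)$, locally uniformly in $t>0$. Also $\partial_ru_k^\lambda\rightharpoonup\partial_rw_k$ in $L^2_{loc}((0,\infty);L^2(0,\infty))$. By \eqref{glue}, $w=(w_k)$ is continuous on $\Gamma_*$.

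\textit{Step III. The limit.} Given $\psi\in H^1(\Gamma_*)$, test \eqref{main} with the function equal to $\psi_k(r/\lambda)$ on $R_k$ and to $\psi(0)$ on $K$. We get
\[
\frac d{dt}\Big(\sum_k\int u_k^\lambda\psi_k+\psi(0)\int_Ku(\lambda^2t)\Big)+\sum_k\int\partial_ru_k^\lambda\,\partial_r\psi_k=\lambda^{2-q}\sum_k\beta_k\int f(u_k^\lambda)\,\partial_r\psi_k.
\]
Since $\int_K|u(\lambda^2t)|\to0$, the function $w$ solves the limit equation and has mass $M$. By \eqref{tail2} it satisfies the hypotheses of Proposition \ref{prop.unique}, so $w=U_M$. Hence $u_k^\lambda(1)\to G_k$ in $L^1\cap L^\infty$ as $\lambda\to\infty$. By \eqref{glue}, $\lambda u(\lambda^2,\cdot)\to\gamma$ uniformly on $K$. Taking $\lambda=\sqrt t$ proves i).

\subsection{The case $1<q<2$ without outgoing rays}
We first observe that, on any graph, no mass escapes to infinity along an incoming ray $R_k$. Let $\Lambda>0$ be an upper bound for $\bu$ on $[1,\infty)\times\Gamma$. For $R>0$ the function
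\[
\phi(r)=\big(\Lambda^{1-q}+(q-1)|\beta_k|(r-R)\big)^{-1/(q-1)},\qquad r\ge R,
\]
has zero flux, and it is integrable because $q<2$. Local comparison gives $\int_R^\infty(\bu_k(t)-\phi)_+\le\int_R^\infty\bu_k(1)$ for $t\ge1$. Since $R$ is arbitrary,
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\ge1}\int_R^\infty\bu_k(t)=0,\qquad k\notin\cO.
\end{equation}

Let now $\cO=\emptyset$. By \eqref{bd.sub}, \eqref{hol} and \eqref{tight}, the orbit $\{u(t)\}_{t\ge2}$ is precompact in $L^1\cap L^\infty$. Let $u(t_j)\to\Phi$ with $t_j\to\infty$, and let $w$ be the solution with datum $\Phi$. Then $u(t_j+t)\to w(t)$ in $L^1$ for each $t\ge0$.

Fix $h>0$. The function $t\mapsto\|u(t+h)-u(t)\|_1$ is nonincreasing, so $\|w(t+h)-w(t)\|_1$ is constant in $t$. By Lemma \ref{lem.lin} iii), $w(h)=\Phi$. Thus $\Phi$ is a stationary solution of mass $M$. The same lemma shows that there is no other one. Finally, $\|u(t)-\Phi\|_1$ is nonincreasing and therefore tends to zero. Precompactness gives the convergence in $L^\infty$, and ii) follows.

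\subsection{The case $1<q<2$ with an outgoing ray}
We use the known result on the line \cite{EVZ,Ca}; see also \cite{Z}. \emph{Let $1<q<2$ and $\beta>0$. If $W$ solves $W_t+\beta f(W)_r=W_{rr}$ on $\rr$ with an integrable datum of mass $P$, of any sign, then $\|W(t)-\cN^\beta_P(t)\|_{L^1(\rr)}\to0$ as $t\to\infty$.}

Fix $\theta\in(\frac12,\frac1q)$, and put $\nu=\min\{\frac1q-\theta,2\theta-1\}>0$ and $\psi(t,r)=\xi(rt^{-\theta})$. If $\|g(t)\|_1\le C$ and $\|g(t)\|_\infty\le Ct^{-1/q}$, then
\begin{equation}\label{err}
\int|g|\big(|\psi_t|+|\psi_{rr}|\big)dr\le Ct^{-1-\nu},\qquad\int_0^\infty|g|(1-\psi)\,dr\le Ct^{-\nu}.
\end{equation}
By Theorem \ref{thm.decay} ii) this applies to $u_k$ and $\bu_k$ for $t\ge1$. By the same theorem and \eqref{tight},
\[
\eps(T):=T^{-\nu}+\sum_{k\notin\cO}\int_0^\infty\bu_k(T)\longrightarrow0\quad\text{as }T\to\infty.
\]

\textit{Step I. The masses converge.} For $k\in\cO$,
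\begin{equation}\label{ident}
\frac d{dt}\int u_k\psi=\beta_k\int f(u_k)\psi_r+O(t^{-1-\nu}),
\end{equation}
and the same holds for $\bu_k$. The sum $\sum_{k\in\cO}\int\bu_k\psi$ never exceeds $\|u_0\|_1$, and at time $T\ge1$ it is at least $\|u_0\|_1-C\eps(T)$. Since $\psi_r\ge0$, we deduce that
\begin{equation}\label{flux}
\int_T^\infty\!\!\int\bu_k^q\,\psi_r\,dr\,dt\le C\eps(T),\qquad k\in\cO.
\end{equation}
As $|u|\le\bu$, \eqref{err}--\eqref{flux} show that the limit $M_k$ exists and that
\begin{equation}\label{masses}
\Big|M_k-\int u_k(T)\Big|\le C\eps(T),\qquad k\in\cO,\ T\ge1.
\end{equation}
The $L^1$ norm of $u(t)$ on the core and on the incoming rays tends to zero. Hence $\sum_{k\in\cO}M_k=M$.

\textit{Step II. Comparison with the line.} Fix $k\in\cO$ and $T\ge1$. Let $W$ and $\overline W$ be the solutions on $\rr$, for $t\ge T$ and with $\beta=\beta_k$, whose values at time $T$ are $u_k(T)$ and $|u_k(T)|$, extended by zero. We have $|W|\le\overline W\le Ct^{-1/q}$, with $C$ independent of $T$. For $t\le2T$ this is the maximum principle, and for $t\ge2T$ it is Theorem \ref{thm.decay} ii) on the line. The identity \eqref{ident} for $\overline W$ and the conservation of mass give
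\begin{equation}\label{fluxW}
\int_\rr\overline W(t)(1-\psi(t))+\beta_k\int_T^t\!\!\int\overline W^{\,q}\psi_r\le CT^{-\nu},\qquad t\ge T.
\end{equation}
The difference $z=u_k-W$ vanishes at time $T$. On the open ray it solves a linear equation with $|cz|\le\beta_k(\bu_k^q+\overline W^{\,q})$. The proof of \eqref{kato} is local, so it applies to $z$. With \eqref{err}, \eqref{flux} and \eqref{fluxW} it gives $\int|z(t)|\psi(t)\le C\eps(T)$. Using \eqref{err} and \eqref{fluxW} once more,
\[
\|u_k(t)-W(t)\|_{L^1(0,\infty)}\le C\eps(T),\qquad t\ge T.
\]
The solution $W$ approaches the $N$-wave of mass $\int u_k(T)$; a shift in time does not affect this. The $L^1$ distance between two $N$-waves is the absolute difference of their masses. By \eqref{masses},
\[
\limsup_{t\to\infty}\|u_k(t)-\cN^{\beta_k}_{M_k}(t)\|_{L^1(0,\infty)}\le C\eps(T).
\]
Letting $T\to\infty$ gives the convergence in iii) for $p=1$. The case $1<p<\infty$ follows by interpolation with $\|u(t)\|_\infty+\|\cN(t)\|_\infty\le Ct^{-1/q}$.

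\textit{Step III. All masses occur.} Fix $\mu>1$ and let $\mathcal B=\{P\in\rr^\cO:|P|_1\le\mu\}$. For $P\in\mathcal B$ and $R\ge1$, take the datum equal to $P_k{\bf 1}_{(2R,2R+1)}$ on $R_k$, $k\in\cO$, and to zero elsewhere. Let $\mathcal M(P)=(M_k)_{k\in\cO}$ be the resulting vector of masses. By the $L^1$ contraction, $\mathcal M$ is continuous.

Test the equations for $u_k$ and $\bu_k$ with $\xi(r/R)$ and use \eqref{bd.sub}. For fixed $T\geq1$ and $k\in\cO$ we get
\[
\Big|\int u_k(T)\xi(r/R)-P_k\Big|+\Big|\int\bu_k(T)\xi(r/R)-|P_k|\Big|\le\frac{C_T}R.
\]
Since $\bu$ has mass $|P|_1$, it follows that $\eps(T)\le T^{-\nu}+C_T/R$ and $|\int u_k(T)-P_k|\le C_T/R$. The constant in \eqref{masses} is uniform on $\mathcal B$. Choosing first $T$ and then $R$ large, we obtain $|\mathcal M(P)-P|_1\le1$ on $\mathcal B$.

If $|P^*|_1\le\mu-1$, the map $P\mapsto P^*+P-\mathcal M(P)$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $\mathcal M(P)=P^*$. Since $\mu$ is arbitrary, the proof of Theorem \ref{thm.main} is complete. \qed

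\section{Appendix: Estimates for the heat semigroup}

Let $S(t)$ be the self-adjoint semigroup generated by the form $\|g_x\|_2^2$ on $H^1(\Gamma)$. As pointed out in \cite{CIPR}, it does not commute with $\partial_x$. We use instead the adjoint $\mathcal T(t)$ of the bounded operator $\partial_xS(t)$ on $L^2(\Gamma)$.

\begin{proof}[Proof of Lemma \ref{lem.duh}]
Every point of $\Gamma$ is joined to infinity by a simple path, and any two points are joined by a shortest path. So, for $g\in H^1(\Gamma)$,
\[
\|g\|_\infty^2\le2\|g\|_2\|g_x\|_2,\qquad[g]^2\le2\|g\|_\infty\|g_x\|_2.
\]
The spectral theorem gives $\|\partial_xS(t)g\|_2\le t^{-1/2}\|g\|_2$, and hence $\|S(t)g\|_\infty\le Ct^{-1/4}\|g\|_2$. By duality, $\|S(t)g\|_2\le Ct^{-1/4}\|g\|_1$ and $\|\mathcal T(t)F\|_2\le t^{-1/2}\|F\|_2$. Writing $S(t)=S(t/2)S(t/2)$ and $\mathcal T(t)=S(t/2)\mathcal T(t/2)$, we obtain, with absolute constants,
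\begin{align*}
\|S(t)g\|_\infty&\le Ct^{-1/2}\|g\|_1,&[S(t)g]&\le Ct^{-5/8}\|g\|_1,\\
\|\mathcal T(t)F\|_\infty&\le Ct^{-3/4}\|F\|_2,&[\mathcal T(t)F]&\le Ct^{-7/8}\|F\|_2.
\end{align*}
Moreover $S(t)$ is a contraction in $L^1$, by Lemma \ref{lem.lin} i) with $c=0$, whose proof does not use the present lemma. By duality it is a contraction in $L^\infty$. Testing the equation at time $\tau$ with $S(t-\tau)g$, $g\in L^2(\Gamma)$, gives
\[
z(t)=S(s)z(t-s)+\int_0^s\big(\mathcal T(\tau)F(t-\tau)+S(\tau)G(t-\tau)\big)\,d\tau.
\]
Estimates \eqref{duh} and \eqref{hol} follow by integrating the bounds above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} N. D. Alikakos, P. W. Bates and C. P. Grant, \emph{Blow up for a diffusion-advection equation}, Proc. Roy. Soc. Edinburgh Sect. A 113 (1989), 181--190.

\bibitem{AS} D. G. Aronson and J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967), 81--122.

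\bibitem{BeL} S. Benachour and Ph. Lauren\c cot, \emph{Global solutions to viscous Hamilton--Jacobi equations with irregular initial data}, Comm. Partial Differential Equations 24 (1999), 1999--2021.

\bibitem{BL} S. Bianchini and G. M. Leccese, \emph{Existence and blow-up for non-autonomous scalar conservation laws with viscosity}, arXiv:2311.09982.

\bibitem{Ca} A. Carpio, \emph{Large time behaviour in convection-diffusion equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 551--574.

\bibitem{CIPR} C. M. Cazacu, L. I. Ignat, A. F. Pazoto and J. D. Rossi, \emph{A convection-diffusion model on a star-shaped graph}, arXiv:1904.08309.

\bibitem{DIQ} N. De Nitti, L. I. Ignat and F. Quir\'os, \emph{Convection--diffusion equations with non-integrable initial data}, arXiv:2611.22679.

\bibitem{EVZ} M. Escobedo, J. L. V\'azquez and E. Zuazua, \emph{Asymptotic behaviour and source-type solutions for a diffusion-convection equation}, Arch. Rational Mech. Anal. 124 (1993), 43--65.

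\bibitem{EZ} M. Escobedo and E. Zuazua, \emph{Large time behavior for convection-diffusion equations in $\rr^N$}, J. Funct. Anal. 100 (1991), 119--161.

\bibitem{IRS} L. I. Ignat, J. D. Rossi and A. San Antol\'in, \emph{Asymptotic behaviour for local and nonlocal evolution equations on metric graphs with some edges of infinite length}, arXiv:2005.12576.

\bibitem{LP} T.-P. Liu and M. Pierre, \emph{Source-solutions and asymptotic behavior in conservation laws}, J. Differential Equations 51 (1984), 419--441.

\bibitem{OR} S. Osher and J. Ralston, \emph{$L^1$ stability of travelling waves with applications to convective porous media flow}, Comm. Pure Appl. Math. 35 (1982), 737--749.

\bibitem{PS} S. Pal and M. R. Sahoo, \emph{Existence, uniqueness and large time behavior of a viscous conservation law with discontinuous flux}, arXiv:2607.10219.

\bibitem{Z} E. Zuazua, \emph{Asymptotic behavior of scalar convection-diffusion equations}, arXiv:2003.11834.

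\end{thebibliography}

\end{document}
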